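\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\norm}[1]{\lVert #1\rVert_1}
\newcommand{\one}{\mathbf{1}}

\title{Ceteris Paribus: Matroids, Correlated Rounding, and Dice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{correlated rounding scheme} uses a single random seed to round all points of a polytope, preserving the marginals of each. Its \emph{stretch} is the factor by which it can increase $\ell_1$ distances in expectation. Recent work has brought the stretch for uniform matroids down to a constant. We study whether this is possible for all matroids, and show that it is not: the worst-case stretch grows polynomially with the rank $r$.

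Our upper bounds use the \emph{winner-selecting dice} of Dughmi, Kempe, and Qiang. We show that when dice are rolled once and recalibrated as the input moves, the winners change according to an electrical flow. This gives every matroid a scheme of stretch $O(r)$, however many elements it has. If the marginals may be scaled by $1-\eps$, a damped calibration reduces the stretch to $O(\eps^{-1}\log(r/\eps))$.

In the other direction, we exhibit graphic matroids on which every scheme with exact marginals has stretch $\Omega(\sqrt r)$. This bound also holds for algorithms that round a sequence of points which they know in advance. For scaled marginals, the same graphs show that a polynomial dependence on $1/\eps$ is necessary.
\end{abstract}

\section{Introduction}

Randomized rounding is often applied to many related inputs. A survey is repeated with updated inclusion probabilities, an online algorithm follows a moving fractional solution, or a labeling algorithm rounds one vector for each vertex of a graph. In all of these cases, similar inputs should produce similar outputs. A fresh sample for each input does not achieve this, even when the inputs are identical.

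Correlated rounding formalizes the requirement. A scheme associates a random feasible set $A(x)$ with each fractional point $x$, and all of these sets are determined by one seed. Each element $e$ must belong to $A(x)$ with probability $x_e$. The scheme has \emph{stretch} $\alpha$ if the expected symmetric difference of $A(x)$ and $A(y)$ is at most $\alpha\norm{x-y}$ for all $x$ and $y$.

When one element is to be selected, the best stretch is $2$ \cite{KT,Hol,BGHKRS}. When $k$ out of $n$ elements are to be selected, Chen et al.\ \cite{CDKLNS} obtained stretch $O(\log n)$. Naor et al.\ \cite{NRSSVW} improved this to $O(\log k)$, and the work of Anari, Haqi, and Ma \cite{AHM} and of Cesari and Colomboni \cite{CC} then gave a constant. These results cover uniform matroids and their direct sums. Many guarantees for rounding a \emph{single} point extend from cardinality constraints to all matroids (see, e.g., \cite{CVZ}), so one may expect the same here. \emph{We examine whether every matroid admits correlated rounding with constant, or at least polylogarithmic, stretch.}

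Our starting point is a theorem from auction theory. Dughmi, Kempe, and Qiang \cite{DKQ} showed that any feasible winning probabilities under a matroid constraint can be implemented by \emph{dice}: each candidate independently draws a score, and the greedy algorithm picks the winners. Their dice are copies of one primitive die, adjusted by one parameter per candidate. This suggests a rounding scheme. We roll the primitive dice once, use the rolls as the seed, and let only the parameters depend on $x$. The difficulty is that moving one marginal forces all of the parameters to be recalibrated, and each of these adjustments may change the winners.

\subsection{Our Results}

We first prove (in Section~\ref{sec:exact}) that dice give every matroid of rank $r$ a scheme with exact marginals and stretch at most $128r$. The bound is independent of the number of elements. The proof rests on an observation from Section~\ref{sec:network}: the near-ties between dice define an electrical network on the candidates, and the cost of recalibration is controlled by the length of a flow in this network.

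Next, we allow all marginals to be scaled by $1-\eps$. We show (in Section~\ref{sec:scaled}) that the stretch then drops to $O(\eps^{-1}\log(r/\eps))$, again for every matroid. Here, a candidate gives up a little of its winning probability in exchange for a better die. In the network, this connects every candidate to the ground, which keeps flows short.

Finally, we answer the motivating question in the negative (in Section~\ref{sec:lower}). For spanning trees, every scheme with exact marginals has stretch $\Omega(\sqrt r)$, whether or not it is based on dice. The obstruction consists of just four points. It applies to history-dependent and offline rounding as well, and it gives a lower bound of $\Omega(\min\{\sqrt r,\eps^{-1/3}\})$ for scaled marginals.

To our knowledge, no upper bound in terms of the rank, and no superconstant lower bound, was previously known for exact correlated rounding in general matroids. Our results show that the optimal stretch is $r^{\Theta(1)}$, but they do not determine the exponent, which lies between $1/2$ and $1$. We also make no claims about running time.

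\subsection{Additional Discussion of Related Work}

For uniform matroids, dice are known in statistics as order sampling \cite{Rosen}, and Aires, Jonasson, and Nerman \cite{AJN} proved that they can be calibrated to prescribed inclusion probabilities. The extension to matroids is due to \cite{DKQ}. We need the parameters to be differentiable in $x$, so we rederive the relevant special case from the convex potential used in discrete choice theory \cite{HS}. For rank one, our exact scheme is the method of exponential clocks \cite{BNS}.

Several ingredients of the analysis are standard elsewhere. Bounding an electrical flow by sweeping over the level sets of its potential is common in oblivious routing; see, e.g., \cite{KM}. Lemma~\ref{lem:light} uses the ``new better than used'' property from reliability theory \cite{BP}. Lemma~\ref{lem:levels} is in the spirit of the chain decomposition of Feldman, Svensson, and Zenklusen \cite{FSZ}. Our lower bound exploits the instability of $2$-colorings, which also underlies lower bounds on average sensitivity \cite{VY}.

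Stable solutions under matroid constraints have also been studied in online algorithms. Buchbinder, Chen, and Naor \cite{BCN} round fractional solutions for matroid caching, and Gupta, Talwar, and Wieder \cite{GTW} maintain a base under changing costs. Feldman, Kehne, Levin, and Sarkar \cite{FKLS} introduced contention resolution schemes with low recourse. In these settings, the algorithm may use the history of the input and need not match prescribed marginals. The schemes we construct are functions of the current point and the seed alone.

\section{Preliminaries}

\subsection{Matroids}

Let $\M=(E,\I)$ be a matroid with rank function $r_\M$ and rank $r=r_\M(E)\ge1$; see \cite{Oxley} for background. We call its elements \emph{candidates}. Loops play no role in rounding, so we assume that there are none. We write $P(\M)$ for the convex hull of the independent sets, $B(\M)$ for the convex hull of the bases, and $x(S)=\sum_{e\in S}x_e$.

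Every matroid is a direct sum of non-separable matroids, and any two elements of a non-separable matroid lie on a common circuit \cite{Whitney}.

\subsection{Correlated Rounding}

An \emph{exact scheme} for $\M$ is a family of random bases $(A(x))_{x\in B(\M)}$, defined on one probability space, with $\Pr[e\in A(x)]=x_e$ for all $e$ and $x$. An \emph{$\eps$-scheme} is such a family of random independent sets $(A(x))_{x\in P(\M)}$, with $\Pr[e\in A(x)]=(1-\eps)x_e$. A scheme of either kind has \emph{stretch} $\alpha$ if
\[
  \E\,|A(x)\sd A(y)|\;\le\;\alpha\norm{x-y}\qquad\text{for all }x,y.
\]

The following lemma lets us ignore the boundary of the polytope.

\begin{lemma}\label{lem:extend}
A scheme of stretch $\alpha$ on the relative interior of the polytope extends to a scheme of stretch $\alpha$ on the whole polytope.
\end{lemma}

\begin{proof}
Fix a point $z$ in the relative interior, and let $x^{(j)}=x+2^{-j}(z-x)$. The sum $\sum_j\E|A(x^{(j)})\sd A(x^{(j+1)})|$ is finite. Hence, the sequence $A(x^{(j)})$ is almost surely eventually constant, and we define $A(x)$ as its limit. The marginals and the stretch bound pass to the limit by bounded convergence.
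\end{proof}

\subsection{Winner-Selecting Dice}

The seed contains independent exponential random variables $(\xi_e)_{e\in E}$ of mean $1$. Given parameters $\theta\in\R^E$, candidate $e$ has the \emph{score} $s_e=\theta_e-\ln\xi_e$. Equivalently, it has a \emph{clock} of rate $\lambda_e=e^{\theta_e}$ which rings at time $\xi_e/\lambda_e=e^{-s_e}$.

Fix a \emph{deadline} $D\in\{1,\infty\}$. We scan the candidates whose clocks ring before time $D$ in the order of ringing, and accept each one that is not spanned by its predecessors. The accepted candidates form the \emph{winner set} $W(\theta)$, and we write $p_e(\theta)=\Pr[e\in W(\theta)]$. This is the dice-based rule of \cite{DKQ} for the rolls $\lambda_e/\xi_e-1/D$.

For $D=\infty$, the winner set is the base of maximum total score; in this case, we assume that $\M$ has no coloops. For $D=1$, it is the independent set of maximum total score. In both cases, the expected total score of the winners,
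\[
  \Psi(\theta)=\E\Big[\sum_{e\in W(\theta)}s_e\Big],
\]
is a convex function of $\theta$. The maximizing set is almost surely unique, so $\nabla\Psi=p$ by dominated convergence.

\section{From Dice to Electrical Networks}\label{sec:network}

In this section, we describe how the winners respond to a change of the parameters.

For a candidate $a$, let $T_a$ be the first time at which $a$ is spanned by the \emph{other} candidates whose clocks have rung, and let $Y_a=\lambda_a\min(T_a,D)$. Then $Y_a$ is independent of $\xi_a$, and $a$ wins if and only if $\xi_a<Y_a$. Thus, $p_a=\E[1-e^{-Y_a}]$.

If $T_a<D$, the \emph{rival} $\nu_a$ of $a$ is the candidate whose clock rings at time $T_a$. Otherwise, the rival is a special node $\bot$, which we call the \emph{ground}. For $a\in E$ and $b\in E\cup\{\bot\}$, we define the \emph{conductance}
\[
  c_{ab}=c_{ab}(\theta)=\E\big[Y_ae^{-Y_a}\,\one[\nu_a=b]\big].
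\]
For $D=\infty$, all conductances to the ground vanish. We extend each vector $\phi\in\R^E$ by $\phi_\bot=0$, and define
\[
  (L\phi)_a=\sum_{b\in E\cup\{\bot\}}c_{ab}(\phi_a-\phi_b),
  \qquad
  F(\phi)=\sum_{\{a,b\}\subseteq E\cup\{\bot\}}c_{ab}\,|\phi_a-\phi_b|.
\]
The next lemma shows that the conductances between candidates are symmetric, so the second sum is well defined. We call $c_{ab}|\phi_a-\phi_b|$ the \emph{flow} on the pair $\{a,b\}$.

\begin{lemma}\label{lem:derivative}
The map $p$ is continuously differentiable with Jacobian $L$, and $c_{ab}=c_{ba}$ for all $a,b\in E$. Along any continuously differentiable path $(\theta(\tau))_{\tau\in[0,1]}$,
\[
  \E\,|W(\theta(0))\sd W(\theta(1))|\;\le\;2\int_0^1F(\dot\theta(\tau))\,d\tau,
\]
where $F$ is evaluated with the conductances at $\theta(\tau)$.
\end{lemma}

\begin{proof}
We have
\[
  \ln Y_a=\theta_a-\max\Big(-\ln D,\ \max_{C}\min_{b\in C\setminus\{a\}}s_b\Big),
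\]
where $C$ ranges over the circuits containing $a$. This is a Lipschitz function of $\theta$. For fixed $\theta$, the scores are almost surely distinct and non-zero. In that event, the rival is constant near $\theta$, and the derivative of $\ln Y_a$ in direction $\phi$ is $\phi_a-\phi_{\nu_a}$.

The derivative of $1-e^{-Y}$ with respect to $\ln Y$ is $Ye^{-Y}$, which is bounded. By dominated convergence, the derivative of $p_a$ in direction $\phi$ is therefore $(L\phi)_a$, and the conductances are continuous in $\theta$. Since $L$ is the Hessian of $\Psi$, it is symmetric.

Conditioned on the other rolls, the status of $a$ differs at the two ends of the path with probability $|e^{-Y_a(\theta(0))}-e^{-Y_a(\theta(1))}|$. We bound this difference by the total variation along the path and take expectations. The result is at most $\int_0^1\sum_bc_{ab}|\dot\theta_a-\dot\theta_b|\,d\tau$. Summing over $a$ counts each pair at most twice.
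\end{proof}

By symmetry, every set $S\subseteq E$ satisfies
\begin{equation}\label{eq:cut}
  \sum_{a\in S}(L\phi)_a=\sum_{a\in S}\sum_{b\notin S}c_{ab}(\phi_a-\phi_b).
\end{equation}
Here and below, a sum over $b\notin S$ includes $b=\bot$.

Call a set $S\subseteq E$ \emph{light} if $p(S)\le1/16$. A light set may contain many candidates, but they mostly compete with outsiders. This is what makes our bounds independent of $|E|$.

\begin{lemma}\label{lem:light}
Every candidate $a$ has $\sum_bc_{ab}\le p_a$. If $a$ belongs to a light set $S$, then
\[
  \sum_{b\in S}c_{ab}\;\le\;\sum_{b\notin S}c_{ab}.
\]
\end{lemma}

\begin{proof}
Write $Y=Y_a$ and $\mu=\E Y<\infty$. The first claim follows from $Ye^{-Y}\le1-e^{-Y}$.

For the second claim, view each clock as the first point of a Poisson process. If $T_a>s+t$, then $a$ is spanned neither by the other candidates with a point in $[0,s]$, nor by those with a point in $(s,s+t]$. These two events are independent. Scaling and truncation preserve the resulting inequality, so
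\[
  \Pr[Y>s+t]\le\Pr[Y>s]\Pr[Y>t]\qquad\text{for all }s,t\ge0.
\]
Integrating over $t$ gives $\E(Y-s)^+\le\mu\Pr[Y>s]$. Integrating this over $s$ gives $\E Y^2\le2\mu^2$. Integrating it against $e^{-s}$ instead gives $\mu-p_a\le\mu p_a$. Since $p_a\le1/16$, we get $\mu\le1/15$, and hence
\[
  \sum_bc_{ab}=\E[Ye^{-Y}]\;\ge\;\mu-\E Y^2\;\ge\;\tfrac{13}{15}\mu.
\]

Now suppose that $\nu_a\in S$. If $a$ does not win, then its rival rings before $a$ and increases the rank, so the rival wins. In either case, $S$ contains a winner. Therefore, $\Pr[\nu_a\in S]\le p(S)\le1/16$, and the Cauchy--Schwarz inequality yields
\[
  \sum_{b\in S}c_{ab}\;\le\;\E\big[Y\,\one[\nu_a\in S]\big]\;\le\;\frac{\sqrt2}{4}\mu\;\le\;\frac12\cdot\frac{13}{15}\mu.\qedhere
\]
\end{proof}

\section{Exact Rounding by Dice for Matroids}\label{sec:exact}

In this section, we prove the following theorem.

\begin{theorem}\label{thm:exact}
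Every matroid of rank $r$ has an exact scheme of stretch at most $128r$.
\end{theorem}

We use the deadline $D=\infty$. The theorem follows from two lemmas, in which $\M$ is non-separable and $|E|\ge2$. Let $V=\{\phi\in\R^E:\phi(E)=0\}$.

\begin{lemma}\label{lem:calibrate}
For each $x$ in the relative interior of $B(\M)$, there is a unique $\theta(x)\in V$ with $p(\theta(x))=x$. The map $x\mapsto\theta(x)$ is continuously differentiable.
\end{lemma}

\begin{lemma}\label{lem:short}
For all $\theta,\phi\in\R^E$, we have $F(\phi)\le64r\norm{L\phi}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
First, let $\M$ be as in the lemmas, and define $A(x)=W(\theta(x))$ on the relative interior of $B(\M)$. When the input moves from $x$ to $y$ along a segment, Lemma~\ref{lem:derivative} gives $L\dot\theta=y-x$. By Lemmas~\ref{lem:derivative} and~\ref{lem:short}, $\E|A(x)\sd A(y)|\le128r\norm{x-y}$.

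In a general matroid, we always select the coloops and round each remaining component in this way. Both sides of the stretch inequality are additive over components. Lemma~\ref{lem:extend} now completes the proof.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:calibrate} (Calibration)}

Let $a\ne b$, and let $C$ be a circuit containing both. With positive probability, the clocks of $C\setminus\{a,b\}$ ring first and the clock of $b$ rings next. Then $\nu_a=b$, so $c_{ab}>0$. Thus, $L$ is the Laplacian of a complete graph, and it is positive definite on $V$. In particular, $\Psi$ is strictly convex on $V$. Also, the image of $p$ is open in the hyperplane $x(E)=r$, so $B(\M)$ has full dimension in this hyperplane.

By Jensen's inequality, $\Psi(\theta)$ is at least $\max_{y\in B(\M)}\langle y,\theta\rangle$, up to an additive constant. Because $x$ is in the relative interior, $\Psi(\theta)-\langle x,\theta\rangle$ tends to infinity with $\norm\theta$ on $V$. It therefore has a unique minimizer on $V$. Its gradient $p(\theta)-x$ always lies in $V$, so the minimizer is the unique solution of $p(\theta)=x$ in $V$. Differentiability follows from the Inverse Function Theorem. \qed

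\subsection{Proof of Lemma~\ref{lem:short} (Length of the Flow)}

Let $\delta=\norm{L\phi}/2$, and order the candidates by non-increasing $\phi$. The coordinates of $L\phi$ sum to zero. By \eqref{eq:cut}, the total flow between any prefix of the order and its complement is therefore at most $\delta$.

Cut the order into consecutive \emph{blocks} as follows. The next block is the longest light run starting at the current candidate; if this candidate is not light by itself, it forms a singleton block. Any two consecutive blocks together have $p$-mass more than $1/16$, and $p(E)=r$. Hence, the number $m$ of blocks is at most $32r$.

Let $F_{\mathrm{out}}$ be the total flow on pairs from different blocks. Each such pair crosses a block boundary, so $F_{\mathrm{out}}\le m\delta$.

Next, consider a block $S$ with at least two candidates; it is light. Let $[\phi^-,\phi^+]$ be the range of $\phi$ on $S$. Split $S$ into two halves according to whether $\phi_a\ge(\phi^-+\phi^+)/2$. All pairs from different halves cross one prefix cut, so their total flow is at most $\delta$.

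For $a\in S$, let $g_a=\min(\phi^+-\phi_a,\ \phi_a-\phi^-)$. If $a$ and $b$ are in the same half, then $|\phi_a-\phi_b|\le g_a+g_b$. If $b\in E\setminus S$, then $|\phi_a-\phi_b|\ge g_a$. By Lemma~\ref{lem:light}, the total flow within the halves is at most
\[
  \sum_{a\in S}g_a\sum_{b\in S}c_{ab}
  \;\le\;\sum_{a\in S}g_a\sum_{b\notin S}c_{ab}
  \;\le\;\sum_{a\in S}\sum_{b\notin S}c_{ab}|\phi_a-\phi_b|.
\]
Summed over all blocks, the right-hand side is at most $2F_{\mathrm{out}}$. Altogether,
\[
  F(\phi)\;\le\;3F_{\mathrm{out}}+m\delta\;\le\;4m\delta\;\le\;64r\norm{L\phi}.\qed
\]

\section{Logarithmic Stretch for Scaled Marginals}\label{sec:scaled}

We now show that a small loss in the marginals improves the dependence on the rank exponentially.

\begin{theorem}\label{thm:scaled}
For every $\eps\in(0,1/2]$, every matroid of rank $r$ has an $\eps$-scheme of stretch at most $70\,\eps^{-1}\ln(4r/\eps)$.
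\end{theorem}

Throughout this section, the deadline is $D=1$, and
\[
  \Gamma=\ln(4r/\eps),\qquad\eta=\frac{\eps^2}{16\Gamma}.
\]
Let $x$ be in the interior of $P(\M)$, so that all of its coordinates are positive, and let $u=(1-\eps/2)x$. The \emph{level} of candidate $e$ is $h_e=\theta_e-\ln u_e$. It measures how much faster the clock of $e$ is than its nominal rate $u_e$. We calibrate the dice to targets that decrease slowly with the level:
\begin{equation}\label{eq:damped}
  p_e(\theta)=u_e\,e^{-\eta h_e}\qquad\text{for all }e\in E.
\end{equation}
The operator which takes the place of $L$ is $L_\eta=L+\eta\operatorname{diag}(p)$. It is positive definite, since $L$ is positive semidefinite and all $p_e$ are positive.

Theorem~\ref{thm:scaled} follows from Lemmas~\ref{lem:damped}--\ref{lem:screen}.

\begin{lemma}\label{lem:damped}
The system \eqref{eq:damped} has a unique solution $\theta(x)$, which is continuously differentiable in $x$. All of its levels are non-negative.
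\end{lemma}

\begin{lemma}\label{lem:levels}
All levels of $\theta(x)$ are at most $8\Gamma/\eps$.
\end{lemma}

\begin{lemma}\label{lem:screen}
For all $\theta,\phi\in\R^E$,
\[
  \eta\sum_ep_e|\phi_e|\le\norm{L_\eta\phi}
  \qquad\text{and}\qquad
  F(\phi)\le(16\Gamma/\eps+4)\,\norm{L_\eta\phi}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:scaled}]
By Lemmas~\ref{lem:damped} and~\ref{lem:levels}, $0\le\eta h_e\le\eps/2$. Hence,
\[
  (1-\eps)x_e\;\le\;(1-\eps/2)^2x_e\;\le\;p_e\;\le\;x_e.
\]
Let $k_e=(1-\eps)x_e/p_e\le1$. We add independent uniform variables $U_e\in[0,1]$ to the seed, and define
\[
  A(x)=\{e\in W(\theta(x)):U_e\le k_e\}.
\]
This set is independent and has marginals $(1-\eps)x$.

Let the input move along a segment with velocity $\dot x$. Taking logarithms in \eqref{eq:damped} and differentiating gives
\[
  (L_\eta\dot\theta)_e=(1+\eta)\,\frac{p_e}{x_e}\,\dot x_e,
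  \qquad\text{so}\qquad
  \norm{L_\eta\dot\theta}\le2\norm{\dot x}.
\]
Because $k_e$ is a constant multiple of $e^{\eta h_e}$, we have $|\dot k_e|\le\eta(|\dot\theta_e|+|\dot x_e|/x_e)$. By Lemma~\ref{lem:screen},
\[
  \sum_ep_e|\dot k_e|\;\le\;\norm{L_\eta\dot\theta}+\eta\norm{\dot x}\;\le\;3\norm{\dot x}.
\]

For any two inputs $x$ and $x'$, with corresponding quantities $W,k$ and $W',k'$,
\[
  \E|A(x)\sd A(x')|\;\le\;\E|W\sd W'|+\sum_ep_e|k_e-k'_e|.
\]
We sum this inequality over increasingly fine subdivisions of the segment. By Lemmas~\ref{lem:derivative} and~\ref{lem:screen}, the stretch is at most $4(16\Gamma/\eps+4)+3$. This is at most $70\Gamma/\eps$, because $\Gamma/\eps\ge2\ln8>4$. Lemma~\ref{lem:extend} extends the scheme to all of $P(\M)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:damped} (Damped Calibration)}

The solutions of \eqref{eq:damped} are the critical points of the strictly convex function
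\[
  \Psi(\theta)+\frac1\eta\sum_eu_e^{1+\eta}e^{-\eta\theta_e}.
\]
Singletons are independent and $\E[-\ln\xi_e]>0$, so $\Psi(\theta)\ge\max(0,\max_e\theta_e)$. The function thus tends to infinity with $\norm\theta$, and it has exactly one critical point. Its Hessian at that point is $L_\eta$, so the Implicit Function Theorem gives differentiability.

A winner's clock must ring before time $1$. Therefore, $u_ee^{-\eta h_e}=p_e\le\lambda_e=u_ee^{h_e}$, which implies $h_e\ge0$. \qed

\subsection{Proof of Lemma~\ref{lem:levels} (Number of Levels)}

For $t\in(0,1]$, let $R_t$ be the set of candidates whose clocks ring before time $t$. We bound its expected rank from both sides.

The rank of $R_t$ is the number of winners in $R_t$. Since $p_e\le u_e$ and $\lambda_e=u_ee^{h_e}$,
\[
  \E\,r_\M(R_t)\;\le\;\sum_e\min(p_e,\lambda_et)\;\le\;\sum_eu_e\min(1,e^{h_e}t).
\]

Let $q_e(t)=e^{-\lambda_et}\Pr[T_e\ge t]$ be the probability that $R_t$ does not span $e$. This function is non-increasing, and $p_e=\lambda_e\int_0^1q_e(t)\,dt$. Hence, $t\,q_e(t)\le p_e/\lambda_e\le e^{-h_e}$. The rank of $R_t$ is at least the number of elements it spans in any given independent set $I$. Combining the two bounds, we obtain
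\begin{equation}\label{eq:ranks}
  \sum_{e\in I}\Big(1-\frac{e^{-h_e}}t\Big)^+
  \;\le\;\sum_eu_e\min(1,e^{h_e}t)+r\cdot\one[t>1]
  \qquad\text{for all }t>0;
\end{equation}
the case $t>1$ holds because $|I|\le r$.

Let $\kappa=\eps/8$. Choose $I\in\I$ to maximize $\Sigma=\sum_{e\in I}e^{\kappa h_e}$. Because $x\in P(\M)$, we have $\sum_eu_ee^{\kappa h_e}\le(1-4\kappa)\Sigma$. We integrate \eqref{eq:ranks} against $\kappa t^{-\kappa-1}\,dt$ over $(0,\infty)$, using
\[
  \int_0^\infty\Big(1-\frac{e^{-h}}t\Big)^+\frac{\kappa\,dt}{t^{1+\kappa}}=\frac{e^{\kappa h}}{1+\kappa},
  \qquad
  \int_0^\infty\min(1,e^ht)\,\frac{\kappa\,dt}{t^{1+\kappa}}=\frac{e^{\kappa h}}{1-\kappa}.
\]
This gives
\[
  r\;\ge\;\Big(\frac1{1+\kappa}-\frac{1-4\kappa}{1-\kappa}\Big)\Sigma
  \;=\;\frac{2\kappa+4\kappa^2}{1-\kappa^2}\,\Sigma\;\ge\;\frac\eps4\,\Sigma.
\]
Since singletons are independent, every candidate has $e^{\kappa h_e}\le\Sigma\le4r/\eps$. Thus, $h_e\le8\Gamma/\eps$. \qed

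\subsection{Proof of Lemma~\ref{lem:screen} (Length of the Damped Flow)}

Both left-hand sides are seminorms in $\phi$, and $L_\eta$ is invertible. We may therefore assume that $L_\eta\phi$ is a standard unit vector. Then $\phi\ge0$, because $L_\eta\phi$ would be negative at a negative minimum of $\phi$.

For $s\ge0$, apply \eqref{eq:cut} to $S=\{a\in E:\phi_a>s\}$. We obtain
\begin{equation}\label{eq:level}
  \sum_{a\in S}\sum_{b\notin S}c_{ab}(\phi_a-\phi_b)+\eta\sum_{a\in S}p_a\phi_a\;\le\;1,
\end{equation}
where all terms are non-negative. The case $s=0$ gives $\eta\sum_ap_a\phi_a\le1$, which is the first claim.

Let $H=\ln(16r/\eta)$, $\beta=\sqrt{H\eta}$, and $J=\lceil H/\beta\rceil$. Consider the thresholds $z_j=e^{j\beta}/r$ for $j=0,\dots,J$, and note that $z_J\ge16/\eta$. Each pair $\{a,b\}\subseteq E\cup\{\bot\}$ with $\phi_a\ge\phi_b$ is of one of four kinds.
\begin{enumerate}
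\item Some threshold satisfies $\phi_b\le z_j<\phi_a$. By \eqref{eq:level}, these pairs carry flow at most $J+1$ in total.

\item Both values are at most $z_0=1/r$. By Lemma~\ref{lem:light}, these pairs carry at most $p(E)/r\le1$.

\item Both values lie in one interval $(z_j,z_{j+1}]$. Then $\phi_a-\phi_b\le\beta\phi_a$. By Lemma~\ref{lem:light}, these pairs carry at most $\beta\sum_ap_a\phi_a\le\beta/\eta$.

\item Both values exceed $z_J$. The set $S=\{a:\phi_a>z_J\}$ has $p(S)\le1/(\eta z_J)\le1/16$, so it is light. By Lemma~\ref{lem:light} and \eqref{eq:level}, these pairs carry at most
\[
  \sum_{a\in S}(\phi_a-z_J)\sum_{b\in S}c_{ab}
  \;\le\;\sum_{a\in S}(\phi_a-z_J)\sum_{b\notin S}c_{ab}\;\le\;1.
\]
\end{enumerate}
In total, $F(\phi)\le2\sqrt{H/\eta}+4$. Since $\Gamma\ge\ln8$, we have
\[
  e^H=256r\Gamma/\eps^2\;\le\;16\Gamma e^{2\Gamma}\;\le\;e^{4\Gamma}.
\]
Thus, $\sqrt{H/\eta}\le8\Gamma/\eps$, which proves the second claim. \qed

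\section{A Polynomial Lower Bound for Spanning Trees}\label{sec:lower}

In this section, we show that the results for uniform matroids do not extend to all matroids.

\begin{theorem}\label{thm:lower}
For each integer $\ell\ge1$, there is a graphic matroid with rank $r=32\ell^2+8\ell+1$ and $O(r)$ elements with the following properties.
\begin{enumerate}
\item Every exact scheme has stretch at least $\ell\ge\sqrt{r/41}$.
\item If $\eps\le1/(2000\ell^3)$, then every $\eps$-scheme has stretch at least $\ell/2$.
\end{enumerate}
\end{theorem}

Adding bridges increases the rank without decreasing the optimal stretch. The worst-case stretch for rank $r$ is therefore $\Omega(\sqrt r)$ for exact schemes, and $\Omega(\min\{\sqrt r,\eps^{-1/3}\})$ for $\eps$-schemes.

The proof uses four points $y^0,x^0,x^1,y^1$, and a graph made of many cells in series. The points $x^g$ and $y^g$ are at distance $2$, but they impose different constraints on every cell. A stable scheme must round them to trees that agree on most cells, and agreement leaves only two possibilities for each cell. The possibilities for $g=0$ and $g=1$ are far apart, although $x^0$ and $x^1$ differ in only four edges per cell.

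\subsection{The Construction}

Let $K=8\ell$. The graph has a \emph{root} $\rho$ and \emph{hubs} $w_0,\dots,w_K$. There are two \emph{terminal edges}, $\rho w_0$ and $\rho w_K$. Between $w_{k-1}$ and $w_k$ lies the $k$-th \emph{cell}, for $k=1,\dots,K$. It contains four disjoint paths $P_1,P_2,Q_1,Q_2$ with $\ell$ vertices each, which we call \emph{strands}. Besides the edges of the strands, the cell has the following edges:
\begin{itemize}
\item an edge from $w_{k-1}$ to the first vertex of each $P_i$;
\item an edge from the last vertex of each $Q_j$ to $w_k$;
\item four \emph{switch edges} $P_iQ_j$, from the last vertex of $P_i$ to the first vertex of $Q_j$;
\item a \emph{spoke} from each strand vertex to $\rho$.
\end{itemize}
The rank is the number of non-root vertices, which is $4\ell K+K+1=32\ell^2+8\ell+1$.

Under \emph{wiring} $0$, the switch edges $P_1Q_1$ and $P_2Q_2$ are active in every cell. Under wiring $1$, the active ones are $P_1Q_2$ and $P_2Q_1$. Either wiring joins the strands of a cell into two paths from $w_{k-1}$ to $w_k$, which we call \emph{lanes}.

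For $g\in\{0,1\}$, the points $x^g$ and $y^g$ have value $0$ on the switch edges that are inactive under wiring $g$, and value $1/2$ on all other edges of the cells. On the terminal edges $(\rho w_0,\rho w_K)$, the point $x^g$ has values $(0,1)$, and $y^g$ has values $(1,0)$. Thus,
\begin{equation}\label{eq:distances}
  \norm{x^g-y^g}=2,\qquad\norm{x^0-x^1}=2K.
\end{equation}

We associate an order of the vertices with each point. For $x^g$, list $w_0$, then the strands $P_1,P_2,Q_1,Q_2$ of the first cell (each from its first to its last vertex), then $w_1$, and so on up to $w_K$. For $y^g$, reverse this list. In both cases, append $\rho$ at the end. Each edge is \emph{owned} by its earlier endpoint.

For each of the four points, every non-root vertex owns edges of total value exactly $1$. Choosing one owned edge for each non-root vertex always gives a spanning tree. Choosing these edges with the prescribed probabilities shows that all four points lie in $B(\M)$.

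We say that an edge set \emph{obeys} a point $z$ at a vertex $v$ if it contains exactly one edge owned by $v$, and this edge has positive value in $z$. The next lemma shows that the marginals force obedience.

\begin{lemma}\label{lem:obey}
Let $z$ be one of the four points, and let $T$ be a random forest with marginals $(1-\eps)z$, where $\eps\ge0$. For any $m$ consecutive non-root vertices in the order of $z$, the probability that $T$ fails to obey $z$ at one of them is at most $(m+1)\eps r$.
\end{lemma}

\begin{proof}
Almost surely, $T$ contains no edge of value $0$. Let $N_j$ be the number of edges of $T$ owned by the last $j$ non-root vertices. These edges have both endpoints in a set of $j+1$ vertices, so $N_j\le j$. As $\E N_j=(1-\eps)j$, we get $\Pr[N_j\ne j]\le\eps r$. If $N_j=j$ for the appropriate $m+1$ consecutive indices $j$, then each of the $m$ vertices owns exactly one edge of $T$.
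\end{proof}

For edge sets $T$ and $T'$, let $d_k(T,T')$ be the number of edges of cell $k$ in $T\sd T'$.

\begin{lemma}\label{lem:cell}
For $g\in\{0,1\}$, suppose that $T_g$ obeys $x^g$ at $w_{k-1}$ and at the strand vertices of cell $k$, and that $T'_g$ obeys $y^g$ at the strand vertices of cell $k$. Then
\[
  4\ell\,\big(d_k(T_0,T'_0)+d_k(T_1,T'_1)\big)+d_k(T_0,T_1)\;\ge\;4\ell.
\]
\end{lemma}

\begin{proof}
We may assume that $T_g$ and $T'_g$ agree on the cell for both values of $g$, since the claim is immediate otherwise.

Consider a lane of wiring $g$, with edges $f_0,\dots,f_{2\ell}$. Let $\sigma_i$ be the spoke at the common vertex of $f_{i-1}$ and $f_i$. Because $T_g$ obeys $x^g$, it contains exactly one of $\sigma_i$ and $f_i$. Because it agrees with $T'_g$, it also contains exactly one of $\sigma_i$ and $f_{i-1}$. Therefore, the lane is either \emph{on}, with all of the $f_i$ and none of the spokes in $T_g$, or \emph{off}, with all of the spokes and none of the $f_i$. Obedience at $w_{k-1}$ implies that exactly one of the two lanes is on.

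Thus, the strands that are on in $T_0$ are $\{P_1,Q_1\}$ or $\{P_2,Q_2\}$. Those that are on in $T_1$ are $\{P_1,Q_2\}$ or $\{P_2,Q_1\}$. In each of the four combinations, exactly two strands change their status. Each of them contributes $2\ell$ edges to $T_0\sd T_1$: its $\ell$ spokes, its $\ell-1$ path edges, and its edge to a hub.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

Consider a scheme of stretch $\alpha$, and let $T_g=A(x^g)$ and $T'_g=A(y^g)$. If the scheme is exact, then by Lemma~\ref{lem:obey}, every cell almost surely satisfies the hypothesis of Lemma~\ref{lem:cell}. We sum over the cells, take expectations, and use \eqref{eq:distances}:
\[
  4\ell\cdot4\alpha+2K\alpha\;\ge\;4\ell K.
\]
Substituting $K=8\ell$ gives $\alpha\ge\ell$.

For an $\eps$-scheme, the hypothesis for a given cell involves at most $4\ell+1$ consecutive vertices for each of the four points. By Lemma~\ref{lem:obey}, it fails with probability at most
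\[
  4(4\ell+2)\eps r\;\le\;24\ell\cdot41\ell^2\eps\;\le\;1/2.
\]
The same calculation now has $2\ell K$ on the right-hand side, and gives $\alpha\ge\ell/2$. \qed

\subsection{Two Further Lower Bounds}

One might hope to do better by remembering previous inputs, as an online algorithm can. Even knowledge of the future does not help.

\begin{corollary}\label{cor:offline}
In the matroid of Theorem~\ref{thm:lower}, there is a non-constant sequence of points $z_1,\dots,z_{4K}\in B(\M)$ such that any jointly distributed spanning trees $S_1,\dots,S_{4K}$ with these marginals almost surely satisfy
\[
  \sum_t|S_t\sd S_{t+1}|\;\ge\;\frac\ell4\sum_t\norm{z_t-z_{t+1}}.
\]
\end{corollary}

\begin{proof}
Take $K$ repetitions of the pair $(y^0,x^0)$, followed by $K$ repetitions of $(x^1,y^1)$. By \eqref{eq:distances}, the total length of this sequence is at most $10K$.

Let $X=\sum_t|S_t\sd S_{t+1}|$. For each $g$, let $T_g$ and $T'_g$ be the trees of the repetition in which the two trees differ least. Then $|T_0\sd T'_0|+|T_1\sd T'_1|\le X/K$, and $|T_0\sd T_1|\le X$. Lemmas~\ref{lem:obey} and~\ref{lem:cell}, summed over the cells, give $4\ell X/K+X\ge4\ell K$. Hence, $X\ge\frac83\ell K\ge\frac\ell4\cdot10K$.
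\end{proof}

The sequence can be traversed back and forth, so the bound also holds in an amortized sense. The same graphs show that our analysis of the exact scheme is tight up to a constant factor.

\begin{proposition}\label{prop:tight}
On the matroid of Theorem~\ref{thm:lower}, the scheme from Section~\ref{sec:exact} has stretch at least $r/6$.
\end{proposition}

\begin{proof}
Let $x^{(j)}$ be the interior points that approach $x^0$ in the proof of Lemma~\ref{lem:extend}. The maximum-score tree $A(x^{(j)})$ equals $A(x^0)$ with probability tending to $1$, and then it obeys $x^0$ at all non-root vertices. In that event, each vertex with two owned edges of value $1/2$ uses the one with the higher score, since exchanging them gives another spanning tree. These comparisons involve disjoint sets of dice. Passing to the limit, the choices of these vertices in $A(x^0)$ are independent, and the marginals show that they are fair.

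Now consider the edges $f_{i-1}$ and $\sigma_i$ at a strand vertex, in the notation of Lemma~\ref{lem:cell}. They have different owners under $x^0$, so $A(x^0)$ contains both or neither with probability $1/2$. The tree $A(y^0)$ contains exactly one of them. There are $4\ell K$ disjoint pairs of this kind, so $\E|A(x^0)\sd A(y^0)|\ge2\ell K$. Since $\norm{x^0-y^0}=2$, the stretch is at least $\ell K\ge r/6$.
\end{proof}

\section{Directions for Future Work}

We have shown that exact correlated rounding in matroids requires stretch polynomial in the rank, that dice achieve linear stretch, and that scaling the marginals by any constant factor less than $1$ permits logarithmic stretch.

The main remaining question is the exponent between $1/2$ and $1$. By Proposition~\ref{prop:tight}, a better upper bound needs a different scheme. The proof of that proposition suggests what is missing. On a face of the polytope, dice make independent choices in the different pieces, whereas a more stable scheme has to coordinate these choices in anticipation of the next move. It would also be interesting to know which classes of matroids between partition matroids and graphic matroids admit constant stretch. Laminar matroids are a natural first case.

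For scaled marginals, we do not know whether the factor $\log r$ is needed for small fixed $\eps$. The correct dependence on $\eps$ is also open: up to logarithmic factors, our bounds are $\eps^{-1/3}$ and $\eps^{-1}$.

\end{document}
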